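\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
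\newcommand{\F}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\tB}{\tilde{\mathscr{B}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\indep}{\perp\!\!\!\perp}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Hyper-confined extensions and standard extensions of $K$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benzoni proved that the $T,T^{-1}$ extension of the Bernoulli shift is not standard when $T^2$ is ergodic and $T$ has the $4$-fold PID property. We show, with no assumption on $T$, that this extension is standard if and only if $T$ has discrete spectrum, and \emph{hyper-confined} if and only if $T$ is weakly mixing. More generally, we describe all the standard extensions of zero relative entropy of an arbitrary $K$-system: they are given by the cocycles with values in a coset $GR$, where $G$ is a compact group of automorphisms normalized by $R$. We also show that an extension is hyper-confined exactly when its relative square is confined, and that a generic extension of any aperiodic system is hyper-confined. Finally, we build an ergodic I-cosy dynamical filtration which is not standard although all its steps are of product type. These results answer the two questions left open in Benzoni's paper.
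\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Let $\B$ be a factor $\s$-algebra of a dynamical system $\bfX:=(X,\A,\mu,T)$. The extension $\A\to\B$ is of \emph{product type} when $\A$ is generated by $\B$ and a factor independent of $\B$. It is \emph{standard} when it can be immersed in an extension of product type. This vocabulary comes from Vershik's theory of filtrations, through its dynamical version due to Lanthier and de la Rue \cite{LR}, and it was applied to extensions by Benzoni \cite{B}. For $T=\Id$ all extensions are standard. Compact extensions are standard as well, and it is not obvious that non-standard extensions exist.

Their existence is the main result of \cite{B}. The examples are the $T,T^{-1}$ transformations
$$(y,x)\longmapsto(Sy,T^{y_0}x),$$
seen as extensions of the uniform Bernoulli shift $S$ on $\{-1,1\}^\bbZ$. By \cite[Theorem 4.5]{B}, such an extension is not standard if $T^2$ is ergodic and $T$ is non-trivial with the $4$-fold PID property, which means that its only pairwise independent $4$-fold self-joining is the product measure. This hypothesis excludes Bernoulli shifts, and therefore the classical example studied by Kalikow \cite{Ka}. The proof in \cite{B} builds on work of Lema\'nczyk and Lesigne \cite{LL} and on the notion of \emph{confined} extension, of which further examples are given in \cite{BRR}. A stronger notion, \emph{hyper-confinement}, is also defined in \cite{B}, and \cite[Question 4.8]{B} asks whether the $T,T^{-1}$ extension, or any non-trivial extension, has this property.

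We settle both problems for every $T$ (see Theorem \ref{thm:TT}):
\begin{quote}
\emph{The $T,T^{-1}$ extension is standard if and only if $T$ has discrete spectrum. It is hyper-confined if and only if $T$ is weakly mixing.}
\end{quote}
A similar classification holds for all i.i.d.\ products of automorphisms that have zero relative entropy (see Theorem \ref{thm:random}).

Behind this lies a general structure theorem. Direct products and compact extensions have a common generalization, the extensions of \emph{coset type}, whose cocycle takes its values in $GR$ for a compact group $G$ of automorphisms of the fiber and an automorphism $R$ normalizing $G$. These are easily seen to be standard. Our main result is the converse (see Theorem \ref{thm:structure}):
\begin{quote}
\emph{An extension of zero relative entropy of a $K$-system is standard if and only if it is of coset type.}
\end{quote}
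It gives a dichotomy in which no entropy assumption remains: an extension of a $K$-system either is hyper-confined or contains a non-trivial standard extension (see Theorem \ref{thm:dichotomy}). We do not classify the standard extensions of positive relative entropy.

The proofs take place in the relatively independent square of the extension. We first show that an extension is hyper-confined if and only if this square is confined (see Theorem \ref{thm:square}). Over a $K$-system, the Pinsker factor of the square puts a symmetric kernel on each fiber. The uniqueness theorem for graphons \cite{BCL} shows that these kernels all have the same reduced form, and $G$ is its group of symmetries.

Non-standard extensions are not specific to $K$-systems. We prove that a generic extension of any aperiodic system is hyper-confined (see Theorem \ref{thm:generic}). Hence the finite cycles are the only ergodic systems whose extensions are all standard.

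Benzoni's motivation came from dynamical filtrations. Without dynamics, standardness of a filtration is equivalent to I-cosiness \cite{ES}. With dynamics, standardness still implies I-cosiness \cite{LR}, but \cite[Proposition 5.4]{B} refutes the converse with a filtration whose last step is a non-standard extension. Then \cite[Question 5.5]{B} asks for a counter-example in which every step is of product type. We give one, on an ergodic compact extension of a rotation (see Theorem \ref{thm:filtration}).

\subsubsection*{Outline of the paper}
Section \ref{sect:square} contains the definitions and the criterion for hyper-confinement. Section \ref{sect:K} deals with extensions of $K$-systems, and Section \ref{sect:TT} with $T,T^{-1}$ transformations. Generic extensions are studied in Section \ref{sect:generic} and filtrations in Section \ref{sect:filtrations}. These last two sections do not use entropy.

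\subsection{Notations}

A \emph{dynamical system} is an invertible measure preserving transformation of a Lebesgue probability space. It is not assumed to be ergodic. Relations between functions or $\s$-algebras hold modulo null sets, and functions are real-valued except in Section \ref{sect:filtrations}. We write $\A\indep_\B\D$ for conditional independence over $\B$. A system has \emph{discrete spectrum} if its complex $L^2$ space is spanned by eigenfunctions.

We write an extension either as $\A\to\B$ or as $\bfX\to\bfY$, where $\bfY:=(Y,\nu,S)$ is the factor system associated with $\B$. A factor $\s$-algebra $\D$ with $\B\subset\D\subset\A$ gives an \emph{intermediate extension} $\D\to\B$, which is \emph{trivial} if $\D=\B$. The \emph{relative square} $\bfX\otimes_\bfY\bfX$ is the relatively independent self-joining of $\bfX$ over $\bfY$. In a self-joining, the two copies of an object carry the indices $1$ and $2$, and $f\otimes f:=f_1f_2$.

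For a Lebesgue space $(F,m)$, we give $\aut(F,m)$ its weak topology. It is a closed subgroup of the orthogonal group of $L^2(m)$. By the theorems of Tychonoff and Peter--Weyl, a closed subgroup of $\aut(F,m)$ is compact if and only if its finite dimensional invariant subspaces span $L^2(m)$. A \emph{cocycle} is a measurable map $\phi:Y\to\aut(F,m)$. It defines the skew product $\bfY\ltimes_\phi F$ on $(Y\times F,\nu\otimes m)$ by
$$(y,u)\longmapsto(Sy,\phi(y)u),$$
and we set $\phi_n(y):=\phi(S^{n-1}y)\cdots\phi(y)$. By Rokhlin's theorem, every extension of an ergodic system has this form. Only the ergodicity of the base is needed here, since it makes the masses of the atoms of the conditional measures constant.

The \emph{box norm} of a square integrable function $f$ on a product of two probability spaces is given by
\begin{equation}\label{eq:box}
\|f\|_\square^4:=\iint\big|\langle f(\omega,\cdot),f(\omega',\cdot)\rangle\big|^2\,d\omega\,d\omega'.
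\end{equation}
If $L$ is the operator with kernel $f$, this is the squared Hilbert--Schmidt norm of $LL^*$. So it vanishes only for $f=0$.

\section{Standardness and hyper-confinement}\label{sect:square}

\subsection{Definitions and basic properties}

The four notions from \cite{B} that we need can be expressed with one auxiliary object.

\begin{defi}\label{def:test}
Let $\A\to\B$ be an extension on $\bfX$. A \emph{test pair} is a pair $(\tB,\sC)$ of factor $\s$-algebras of some system extending $\bfX$, such that
$$\B\subset\tB,\qquad\A\indep_\B\tB,\qquad\sC\indep\tB.$$
The extension is \emph{standard} if $\A\subset\tB\vee\sC$ for some test pair, and it \emph{admits a super-innovation} if one can moreover take $\tB=\B$. It is \emph{hyper-confined} if $\sC\indep\A\vee\tB$ for every test pair, and \emph{confined} if this holds for every test pair with $\tB=\B$.
\end{defi}

We call $f\in L^2(\A)$ \emph{invisible} if $\bbE[f\,|\,\tB\vee\sC]=0$ for every test pair. The invisible functions form a closed subspace of $L^2(\A)$.

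\begin{lem}\label{lem:invisible}
\begin{enumerate}[label=(\roman*)]
\item The extension $\A\to\B$ is hyper-confined if and only if every $f\in L^2(\A)$ with $\bbE[f\,|\,\B]=0$ is invisible.
\item If $\D\to\B$ is a standard intermediate extension, then $\bbE[f\,|\,\D]=0$ for every invisible $f$.
\end{enumerate}
In particular, a hyper-confined extension has no non-trivial standard intermediate extension.
\end{lem}

\begin{proof}
For a test pair, $\sC$ is independent of $\A\vee\tB$ if and only if $\A\indep_{\tB}\sC$. This means that $\bbE[f\,|\,\tB\vee\sC]=\bbE[f\,|\,\tB]$ for all $f\in L^2(\A)$. The right-hand side equals $\bbE[f\,|\,\B]$, which gives (i).

For (ii), take a test pair $(\tB,\sC)$ of $\D\to\B$ with $\D\subset\tB\vee\sC$, and join the system carrying it with $\bfX$, relatively independently over $\D$. For $b\in L^2(\tB)$ we get $\bbE[b\,|\,\A]=\bbE[b\,|\,\D]=\bbE[b\,|\,\B]$. So $(\tB,\sC)$ is now a test pair of $\A\to\B$, and (ii) follows.
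\end{proof}

\begin{defi}
An extension of $\bfY$ is of \emph{coset type} if it is isomorphic to $\bfY\ltimes_\phi F\to\bfY$, where $\phi$ takes its values in $GR$ for a compact subgroup $G$ of $\aut(F,m)$ and some $R\in\aut(F,m)$ with $RGR^{-1}=G$.
\end{defi}

Taking $G=\{\Id\}$ gives the extensions of product type, and compact extensions are obtained with $R=\Id$. The proof of \cite[Lemma 2.6]{B} adapts to this class.

\begin{lem}\label{lem:coset}
An extension of coset type is standard.
\end{lem}

\begin{proof}
The map $g\mapsto\phi(y)gR^{-1}=(\phi(y)R^{-1})(RgR^{-1})$ is a continuous automorphism of $G$ followed by a translation, so it preserves the Haar measure. Therefore
$$(y,g,u)\longmapsto(Sy,\ \phi(y)gR^{-1},\ \phi(y)u)$$
preserves the product measure on $Y\times G\times F$. The variable $z:=g^{-1}u$ is independent of $(y,g)$, and the transformation sends it to $Rz$. Thus $\tB:=\s(y,g)$ and $\sC:=\s(z)$ form a test pair, and $u=gz$ is $\tB\vee\sC$-measurable.
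\end{proof}

\subsection{A criterion for hyper-confinement}

\begin{thm}\label{thm:square}
An extension $\bfX\to\bfY$ is hyper-confined if and only if $\bfX\otimes_\bfY\bfX\to\bfY$ is confined.
\end{thm}

The following lemma eliminates the unknown $\s$-algebra $\tB$.

\begin{lem}\label{lem:doubling}
Let $f\in L^2(\A)$. Assume that $\bbE[f\otimes f\,|\,\bfZ]=0$ in every joining of $\bfX\otimes_\bfY\bfX$ with a system $\bfZ$ in which $\bfZ$ is independent of $\bfY$. Then $f$ is invisible.
\end{lem}

\begin{proof}
Let $(\tB,\sC)$ be a test pair, and form the relative square over $\tB$ of the system carrying it. Since $\A\indep_\B\tB$, the factor $\A_1\vee\A_2$ is a copy of $\bfX\otimes_\bfY\bfX$. Since $\sC\indep\tB$, the $\s$-algebras $\tB$, $\sC_1$ and $\sC_2$ are mutually independent. In particular $\sC_1\vee\sC_2$ is independent of $\B$. For $c\in L^\infty(\sC)$, the assumption gives
$$\big\|\bbE[fc\,|\,\tB]\big\|_2^2=\bbE[f_1f_2\,c_1c_2]=0.$$
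So $f$ is orthogonal to all the products $bc$ with $b\in L^\infty(\tB)$ and $c\in L^\infty(\sC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Assume that the relative square is confined. If $\bbE[f\,|\,\B]=0$, then $f\otimes f$ has mean zero, so it satisfies the assumption of Lemma \ref{lem:doubling}. We conclude with Lemma \ref{lem:invisible} (i).

Conversely, assume hyper-confinement, and join the relative square $\A_1\vee\A_2$ with a factor $\sC$ independent of $\B$. The test pair $(\B,\sC)$ of $\A_1\to\B$ shows that $\sC\indep\A_1$. Then $(\A_1,\sC)$ is a test pair of $\A_2\to\B$, so $\sC\indep\A_1\vee\A_2$.
\end{proof}

\section{Extensions of $K$-systems}\label{sect:K}

An extension $\A\to\B$ has \emph{zero relative entropy} if $h(T,\xi\,|\,\B)=0$ for every finite partition $\xi\subset\A$. We write $\Pi(\A)$ for the Pinsker $\s$-algebra of $\A$, that is, its largest factor of zero entropy. A \emph{$K$-system} is a system whose Pinsker $\s$-algebra is trivial. This section is devoted to the next two theorems.

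\begin{thm}\label{thm:structure}
Let $\A\to\B$ be an extension of zero relative entropy of a $K$-system. There is an intermediate extension $\sS\to\B$ of coset type such that every $f\in L^2(\A)$ with $\bbE[f\,|\,\sS]=0$ is invisible.

Consequently, $\sS\to\B$ is the largest standard intermediate extension, and $\A\to\B$ is standard if and only if it is of coset type.
\end{thm}

\begin{thm}\label{thm:dichotomy}
For any extension $\bfX\to\bfY$ of a $K$-system, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item it is hyper-confined;
\item it has no non-trivial standard intermediate extension;
\item it has zero relative entropy and $\bfX\otimes_\bfY\bfX$ is a $K$-system.
\end{enumerate}
\end{thm}

\subsection{The Pinsker factor of the relative square}

We use the following classical facts, which require neither ergodicity nor finite entropy (see \cite{Ro}, \cite{Gl}). A countable join of extensions of $\B$ of zero relative entropy has zero relative entropy. If $\D\to\B$ has zero relative entropy, Pinsker's formula gives, for every finite partition $\xi$ and $n\geq1$,
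\begin{equation}\label{eq:pinsker}
h(T^n,\xi\,|\,\D)=h(T^n,\xi\,|\,\B).
\end{equation}
Finally, the tail $\sT(\xi):=\bigcap_n\bigvee_{k\geq n}T^{-k}\xi$ is contained in the Pinsker $\s$-algebra $\Pi$ of the ambient system. These facts give
$$H\Big(\xi\,\Big|\,\bigvee_{k\geq n}T^{-k}\xi\Big)\leq h(T^n,\xi)\leq H(\xi\,|\,\Pi)\leq H(\xi\,|\,\sT(\xi)),$$
and therefore
\begin{equation}\label{eq:powers}
\lim_{n\to\infty}h(T^n,\xi)=H(\xi\,|\,\Pi)=H(\xi\,|\,\sT(\xi)).
\end{equation}
The last equality means that $\bbE[f\,|\,\Pi]=\bbE[f\,|\,\sT(\xi)]$ for $\xi$-measurable $f$. By density, for every $\s$-algebra $\E$ such that $T^{-1}\E\subset\E$,
\begin{equation}\label{eq:tail}
f\in L^1(\E)\ \Longrightarrow\ \bbE[f\,|\,\Pi]\in L^1\Big(\bigcap_{n\geq0}T^{-n}\E\Big).
\end{equation}
When $\E$ is a factor, this reads $\bbE[f\,|\,\Pi]=\bbE[f\,|\,\Pi(\E)]$. In particular a $K$-factor is independent of $\Pi$.

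The next lemma is a variant of the entropy argument of \cite[Section 3.3]{B}, where its use for confinement is credited to Leuridan.

\begin{lem}\label{lem:entropy}
Let $\D\to\B$ have zero relative entropy and let $\sC$ be a factor independent of $\B$. If $f\in L^1(\D)$ and $\bbE[f\,|\,\Pi(\D)]=0$, then $\bbE[f\,|\,\sC]=0$. In particular, $\D\to\B$ is confined if $\Pi(\D)$ is trivial.
\end{lem}

\begin{proof}
Let $\Pi$ be the Pinsker $\s$-algebra of the ambient system. The extension $\D\vee\Pi\to\B$ has zero relative entropy. For a finite partition $\xi\subset\sC$, the independence of $\sC$ and $\B$ and \eqref{eq:pinsker} give
$$h(T^n,\xi)=h(T^n,\xi\,|\,\B)=h(T^n,\xi\,|\,\D\vee\Pi)\leq H(\xi\,|\,\D\vee\Pi).$$
By \eqref{eq:powers}, $H(\xi\,|\,\Pi)\leq H(\xi\,|\,\D\vee\Pi)$, so $\sC\indep_\Pi\D$. Hence $\bbE[f\,|\,\sC\vee\Pi]=\bbE[f\,|\,\Pi]$, which vanishes by \eqref{eq:tail}.
\end{proof}

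The relative square of an extension of zero relative entropy also has zero relative entropy. So Lemmas \ref{lem:doubling} and \ref{lem:entropy} give:

\begin{cor}\label{cor:invisible}
Let $\bfX\to\bfY$ have zero relative entropy, and let $\Pi_2$ be the Pinsker $\s$-algebra of $\bfX\otimes_\bfY\bfX$. If $f\in L^2(\A)$ and $\bbE[f\otimes f\,|\,\Pi_2]=0$, then $f$ is invisible.
\end{cor}

\subsection{Symmetric kernels}

A \emph{kernel} on a Lebesgue space $(F,m)$ is a symmetric measurable function $w:F^2\to[0,1]$. If $q$ is a measure preserving map into $F$, we set $w^q(u,u'):=w(qu,qu')$. The \emph{sampling law} of $w$ is the law of $(w(u_i,u_j))_{i<j}$, where $(u_i)_{i\in\bbN}$ is i.i.d.\ with law $m$.

Let $\E(w)$ be the $\s$-algebra generated by the range of the integral operator of $w$. By the spectral expansion of this operator, $\E(w)$ is the smallest $\s$-algebra $\E$ for which $w$ is $\E\otimes\E$-measurable. It satisfies
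\begin{equation}\label{eq:Ew}
\E(w^q)=q^{-1}\E(w).
\end{equation}
We call $w$ \emph{pure} if $\E(w)$ is the full $\s$-algebra. Passing to the quotient by $\E(w)$ writes any kernel as $w_0^q$, with $w_0$ pure and of the same sampling law. If $w$ is pure, then $u\mapsto w(u,\cdot)\in L^2(m)$ is injective outside a null set, so $w$ is almost twin-free in the sense of \cite{BCL}. The following is therefore a case of \cite[Theorem 2.1 (i)]{BCL}; see also Vershik's earlier classification \cite{V}.

\begin{thm}[Borgs, Chayes and Lov\'asz]\label{thm:BCL}
If two pure kernels $w$ and $w'$ have the same sampling law, then $w'=w^q$ for an isomorphism $q$ between the underlying Lebesgue spaces.
\end{thm}

We also need the following known fact (see \cite{VH}, \cite{LS}), whose proof is short.

\begin{lem}\label{lem:stab}
If $w$ is pure, the group $\mathrm{Stab}(w):=\{g\in\aut(F,m)\,:\,w^g=w\}$ is compact.
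\end{lem}

\begin{proof}
This group is closed, and it preserves the eigenspaces of the integral operator of $w$. Those of non-zero eigenvalue are finite dimensional, consist of bounded functions, and generate $\E(w)$. So the polynomials in these eigenfunctions are dense in $L^2(m)$, and each of them lies in a finite dimensional invariant subspace.
\end{proof}

\subsection{The largest standard extension}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Write $\bfX=\bfY\ltimes_\phi F$. The relative square is the skew product on $Y\times F^2$ given by
$$T_2(y,u,u'):=(Sy,\phi(y)u,\phi(y)u').$$
The flip exchanging $u$ and $u'$ commutes with $T_2$, so it preserves $\Pi_2$. The flip-invariant sets of $\Pi_2$ form a factor $\s$-algebra. Choose a function $h:Y\times F^2\to[0,1]$ generating this factor. Then $h_y:=h(y,\cdot,\cdot)$ is a kernel on $F$ for almost every $y$.

\medskip\noindent\emph{Step 1: the kernels $h_y$ come from a single pure kernel.}
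Consider the skew product on $(Y\times F^\bbN,\nu\otimes m^{\otimes\bbN})$ in which $\phi(y)$ acts on every coordinate. Each function $h(y,u_i,u_j)$, $i<j$, generates a factor of zero entropy. So the whole array is measurable for the Pinsker $\s$-algebra of this system. As $\bfY$ is a $K$-system, the array is independent of $y$. In other words, almost all the $h_y$ have the same sampling law.

By Theorem \ref{thm:BCL}, there is a pure kernel $w$ on a Lebesgue space $(F_0,m_0)$ such that, for almost every $y$,
$$h_y=w^{q_y}$$
for some measure preserving map $q_y:F\to F_0$. These maps form a Polish space for convergence in measure, on which $q\mapsto w^q\in L^2(m\otimes m)$ is continuous. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, we may choose $y\mapsto q_y$ measurable. We then take a jointly measurable version of $(y,u)\mapsto q_yu$.

\medskip\noindent\emph{Step 2: the cocycle induced on $F_0$.}
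The functions $h$ and $h\circ T_2$ generate the same $\s$-algebra. So there are Borel maps $\tau,\tau':[0,1]\to[0,1]$ such that
$$h\circ T_2=\tau\circ h\quad\text{and}\quad h=\tau'\circ\tau\circ h.$$
Set $w':=\tau\circ w$. Then $w=\tau'\circ w'$, so $w'$ is pure and $\mathrm{Stab}(w')=\mathrm{Stab}(w)$. We call this group $G$; it is compact by Lemma \ref{lem:stab}. The identity $h\circ T_2=\tau\circ h$ becomes
\begin{equation}\label{eq:equiv}
w^{\,q_{Sy}\circ\phi(y)}=(w')^{q_y}\quad\text{for almost every }y.
\end{equation}
Since $w$ and $w'$ are pure, \eqref{eq:Ew} shows that the maps $q_{Sy}\circ\phi(y)$ and $q_y$ generate the same $\s$-algebra on $F$. Hence there is a unique $\psi(y)\in\aut(F_0,m_0)$ such that
$$q_{Sy}\circ\phi(y)=\psi(y)\circ q_y.$$
The map $\psi$ is measurable, because $m_0(\psi(y)^{-1}A\cap A')=m(\phi(y)^{-1}q_{Sy}^{-1}A\cap q_y^{-1}A')$ for measurable $A,A'\subset F_0$.

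By \eqref{eq:equiv}, $w^{\psi(y)}=w'$ almost surely. Fix $R\in\aut(F_0,m_0)$ with $w^R=w'$. Then $\psi(y)R^{-1}\in G$, and $R^{-1}GR=\mathrm{Stab}(w^R)=G$. So $\bfY\ltimes_\psi F_0\to\bfY$ is of coset type, and $(y,u)\mapsto(y,q_yu)$ is a factor map from $\bfX$ onto $\bfY\ltimes_\psi F_0$. We let $\sS$ be the $\s$-algebra it generates.

\medskip\noindent\emph{Step 3: functions orthogonal to $\sS$ are invisible.}
Let $f\in L^2(\A)$ with $\bbE[f\,|\,\sS]=0$. For almost every $y$, the function $f(y,\cdot)$ has zero conditional expectation given $q_y$. So $f\otimes f$ has zero conditional expectation given $(y,q_yu,q_yu')$, and hence given $h$. On the other hand $\bbE[f\otimes f\,|\,\Pi_2]$ is flip-invariant, so it is a function of $h$. It therefore vanishes, and $f$ is invisible by Corollary \ref{cor:invisible}.

\medskip
Finally, $\sS\to\B$ is standard by Lemma \ref{lem:coset}, and it contains every standard intermediate extension by Lemma \ref{lem:invisible} (ii). In particular, $\sS=\A$ when $\A\to\B$ is standard.
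\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Lemma \ref{lem:invisible} gives (i) $\Rightarrow$ (ii). Lemma \ref{lem:entropy}, applied to the relative square, and Theorem \ref{thm:square} give (iii) $\Rightarrow$ (i).

Assume (ii). Every factor $\sC\subset\A$ independent of $\B$ is trivial, because $\B\vee\sC\to\B$ is of product type. This applies to $\Pi(\A)$, so $\bfX$ is ergodic. Thouvenot's relative version of Sinai's theorem (\cite{Th}, see also \cite[Section 1]{Se}) states that an ergodic system of positive relative entropy over $\B$ has a non-trivial Bernoulli factor independent of $\B$. So the relative entropy is zero. Theorem \ref{thm:structure} now applies with $\sS=\B$, and the extension is hyper-confined by Lemma \ref{lem:invisible} (i). By Theorem \ref{thm:square}, the relative square is confined. Its Pinsker $\s$-algebra is independent of $\B$, hence independent of itself. This proves (iii).
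\end{proof}

Our argument uses the entropy assumption through Lemma \ref{lem:entropy}, and we do not know the answer to the following.

\begin{quest}
Is every standard extension of a $K$-system of coset type, even if its relative entropy is positive?
\end{quest}

\section{$T,T^{-1}$ transformations}\label{sect:TT}

Let $\bfX:=(X,\A,\mu,T)$ be any dynamical system and let $\bfY$ be the uniform Bernoulli shift on $\{-1,1\}^\bbZ$. We write $\bfY\ltimes\bfX$ for the skew product with cocycle $y\mapsto T^{y_0}$.

\begin{thm}\label{thm:TT}
The extension $\bfY\ltimes\bfX\to\bfY$
\begin{enumerate}[label=(\roman*)]
\item admits a super-innovation if and only if $T^2=\Id$;
\item is standard if and only if $T$ has discrete spectrum;
\item is confined if and only if $T^2$ is ergodic;
\item is hyper-confined if and only if $T$ is weakly mixing.
\end{enumerate}
\end{thm}

Item (iii) is \cite[Theorem 4.1 and Remark 4.3]{B}, and we include it to complete the list. We deduce the theorem from a statement on arbitrary random walks.

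\subsection{Random products of automorphisms}

Let $(A,p)$ be a Lebesgue space and let $a\mapsto T_a\in\aut(X,\mu)$ be measurable. Here $\bfY$ is the shift on $(A^\bbZ,p^{\otimes\bbZ})$ and $\phi(y):=T_{y_0}$. Let $\Sigma\subset\aut(X,\mu)$ be the support of the law of $T_a$, and $\Gamma$ the closed group generated by $\Sigma$. Let $N$ be the smallest closed normal subgroup of $\Gamma$ containing $g'g^{-1}$ for all $g,g'\in\Sigma$. For any $R\in\Sigma$, the cocycle takes its values in $NR$ almost surely.

\begin{thm}\label{thm:random}
Assume that $\bfY\ltimes_\phi X\to\bfY$ has zero relative entropy. Then this extension
\begin{enumerate}[label=(\roman*)]
\item admits a super-innovation if and only if $N$ is trivial;
\item is standard if and only if $N$ is compact;
\item is confined if and only if $N$ acts ergodically on $X$;
\item is hyper-confined if and only if the diagonal action of $N$ on $X^2$ is ergodic.
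\end{enumerate}
\end{thm}

Let $\I_N$ be the $\s$-algebra of $N$-invariant subsets of $X$, viewed on $Y\times X$. Since $\phi$ takes its values in $NR$ and $R$ normalizes $N$, it is a factor of $\bfY\ltimes_\phi X$. It is independent of $\bfY$. The next lemma is in the line of Meilijson's theorem on the $K$-property of such skew products \cite{Me}.

\begin{lem}\label{lem:meilijson}
The Pinsker $\s$-algebra $\Pi$ of $\bfY\ltimes_\phi X$ is contained in $\I_N$.
\end{lem}

\begin{proof}
Call $Q$ the skew product, and set $\E^+:=\s(x,(y_k)_{k\geq0})$ and $\E^-:=\s(x,(y_k)_{k<0})$. The $\s$-algebras $Q^n\E^+=\s(x,(y_k)_{k\geq-n})$, $n\geq0$, increase to the full $\s$-algebra. Applying \eqref{eq:tail} to each of them, we get $\Pi\subset\E^+$. The same argument with $Q^{-1}$ gives $\Pi\subset\E^-$. As $\E^+$ and $\E^-$ are independent given $x$, we get $\Pi\subset\s(x)$.

We may thus view $L^2(\Pi)$ as a subspace of $L^2(\mu)$, on which $Q$ induces an invertible isometry $U$. For $f\in L^2(\Pi)$ we have $f\circ T_a=Uf$ for almost every $a$, so $f\circ g=Uf$ for every $g\in\Sigma$. It follows that $\Gamma$ preserves $L^2(\Pi)$. The elements acting trivially on $L^2(\Pi)$ form a closed normal subgroup of $\Gamma$, which contains all the $g'g^{-1}$ and hence contains $N$.
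\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
(i) If $N$ is trivial, the cocycle is constant and the extension is of product type. Conversely, let $\sC$ be a super-innovation, and let $f\in L^2(\mu)$ be orthogonal to $L^2(\I_N)$. For $b\in L^\infty(\nu)$, Lemmas \ref{lem:meilijson} and \ref{lem:entropy} give $\bbE[b(y)f(x)\,|\,\sC]=0$. As $f(x)$ is $\s(y)\vee\sC$-measurable, $f=0$. So every function is $N$-invariant.

(iii) If the extension is confined, the factor $\I_N$ is independent of itself, hence trivial. The converse follows from Lemmas \ref{lem:meilijson} and \ref{lem:entropy}.

(iv) The relative square is the random product associated with the maps $T_a\times T_a$. Since $g\mapsto g\times g$ is an isomorphism from $\aut(X,\mu)$ onto a closed subgroup of $\aut(X^2,\mu\otimes\mu)$, the corresponding group is $N$ acting diagonally. So (iv) follows from (iii) and Theorem \ref{thm:square}.

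(ii) If $N$ is compact, the extension is of coset type, hence standard. Conversely, assume that it is standard. Let $f\in L^2(\mu)$ be orthogonal to all the finite dimensional $N$-invariant subspaces. If $k\in L^2(\mu\otimes\mu)$ is invariant under the diagonal action, the compact operator $L$ with kernel $k$ commutes with $N$. The closure of its range is spanned by the eigenspaces of $LL^*$ with non-zero eigenvalue, which are finite dimensional and invariant. Hence
$$\langle k,f\otimes f\rangle=\langle Lf,f\rangle=0.$$
Lemma \ref{lem:meilijson}, applied to the relative square, now gives $\bbE[f\otimes f\,|\,\Pi_2]=0$. By Corollary \ref{cor:invisible}, $f$ is invisible, and $f=0$ by Lemma \ref{lem:invisible} (ii). So $N$ is compact.
\end{proof}

\subsection{Recurrent walks}

\begin{lem}\label{lem:recurrent}
If the random walk $(\phi_n(y))_{n\geq1}$ almost surely visits $\Id$, then $\bfY\ltimes_\phi X\to\bfY$ has zero relative entropy.
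\end{lem}

\begin{proof}
Let $r_n(y)$ be the number of distinct elements among $\phi_0(y),\dots,\phi_{n-1}(y)$. Counting each element at its last occurrence, we get
$$\int r_n\,d\nu=\sum_{k=0}^{n-1}\nu\big(\phi_j\neq\Id\text{ for }1\leq j\leq k\big)=o(n).$$
For a finite partition $\xi$ of $X$, we have $H_\mu\big(\bigvee_{k=0}^{n-1}\phi_k(y)^{-1}\xi\big)\leq r_n(y)H_\mu(\xi)$. So $\xi$ has zero entropy relative to $\bfY$. These partitions, together with $\bfY$, generate the whole system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TT}]
The simple random walk on $\bbZ$ is recurrent, so Theorem \ref{thm:random} applies. Here $N$ is the closure of $\{T^{2n}:n\in\bbZ\}$, and $\Gamma=N\cup NT$. Thus $N$ is compact if and only if $\Gamma$ is, that is, if and only if $T$ has discrete spectrum. Moreover $T^2\times T^2$ is ergodic if and only if $T$ is weakly mixing.
\end{proof}

In the same way, Theorem \ref{thm:random} covers the simple random walk on $\bbZ^2$ in an arbitrary stationary scenery.

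\begin{rmq}
An ergodic system with the $4$-fold PID property is weakly mixing. Indeed, if $x_1,x_2,x_3$ are independent uniform points of its Kronecker factor, then $(x_1,x_2,x_3,x_1+x_2-x_3)$ defines a pairwise independent self-joining, and its relatively independent lift is again pairwise independent. So all the extensions of \cite[Theorem 4.5]{B} are hyper-confined, and so is Kalikow's example. This answers \cite[Question 4.8]{B}.
\end{rmq}

\begin{exe}
Let $T(x_1,x_2):=(x_1+\alpha,x_2+x_1)$ on $\bbT^2$, where $\bbT:=\bbR/\bbZ$ and $\alpha$ is irrational. It does not have discrete spectrum, so $\bfY\ltimes\bfX\to\bfY$ is not standard. Yet this extension is made of two successive circle extensions. Hence a composition of two standard extensions, even compact ones, need not be standard.
\end{exe}

\begin{exe}
Theorem \ref{thm:random} fails without the entropy assumption. Take $T$ weakly mixing and non-trivial, and define $(T_{\pm1}x)_k:=T^{\pm1}x_{k+1}$ on $(X^\bbZ,\mu^{\otimes\bbZ})$. Then $N$ is not compact. At time $n\in\bbZ$, the coordinate of index $0$ is $T^{s_n(y)}x_n$, where $s_n(y)$ is the position of the simple random walk. This process is independent of $y$, and together with $y$ it determines $x$. So the extension is of product type.
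\end{exe}

\section{Generic extensions}\label{sect:generic}

Let $\bfY:=(Y,\nu,S)$ be an aperiodic system and $(F,m)$ a non-atomic Lebesgue space. The cocycles $Y\to\aut(F,m)$ form a Polish space for convergence in measure.

\begin{thm}\label{thm:generic}
The cocycles $\phi$ for which $\bfY\ltimes_\phi F\to\bfY$ is hyper-confined form a residual set.
\end{thm}

The closest earlier result is Robinson's, which shows that generic flow extensions of a weakly mixing system are confined (see \cite{Rob} and \cite[Section 3.1]{B}). Confined extensions are relatively ergodic, and they preserve entropy and the $K$-property \cite[Sections 3.3 and 3.4]{B}. In view of Theorem \ref{thm:square}, Theorem \ref{thm:generic} therefore strengthens the genericity of relative weak mixing, due to Glasner and Weiss \cite{GW}, and the generic preservation of entropy and of the $K$-property, due to Glasner, Thouvenot and Weiss \cite{GTW}.

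Fix $f\in L^2(m)$ of mean $0$ and norm $1$, and set
$$\Delta_n(\phi):=\iint\sup_J\frac1n\sum_{k=0}^{n-1}\big\langle J(f\circ\phi_k(y)),f\circ\phi_k(y')\big\rangle^2\,d\nu(y)\,d\nu(y'),$$
where $J$ ranges over the linear contractions of $L^2(m)$. The supremum is at most $1$, and it is a Lipschitz function of the $2n$ unit vectors involved. So $\Delta_n$ is continuous.

\begin{lem}\label{lem:delta}
If $\inf_n\Delta_n(\phi)=0$, then $(y,u)\mapsto f(u)$ is invisible in $\bfY\ltimes_\phi F$.
\end{lem}

\begin{proof}
Take a test pair, generated by factor maps $\tilde y$ and $z$ onto systems $(\tilde Y,\tilde\nu,\tilde S)$ and $(Z,\rho,R)$. Then $y$ is a function of $\tilde y$, and each of $u$ and $z$ is independent of $\tilde y$. So the conditional law of $(u,z)$ given $\tilde y$ is a coupling of $m$ and $\rho$. Conditional expectation under this coupling is a contraction $V_{\tilde y}:L^2(m)\to L^2(\rho)$.

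Let $\hat f(\tilde y,z):=\bbE[f(u)\,|\,\tilde y,z]$. Conditioning on a factor commutes with the dynamics, so
$$\hat f(\tilde S^k\tilde y,R^kz)=\big(V_{\tilde y}(f\circ\phi_k(y))\big)(z).$$
The box norm \eqref{eq:box} is invariant under $\tilde S\times R$. Therefore, for all $k\geq0$,
$$\|\hat f\|_\square^4=\iint\big\langle V_{\tilde y'}^*V_{\tilde y}(f\circ\phi_k(y)),f\circ\phi_k(y')\big\rangle^2\,d\tilde\nu(\tilde y)\,d\tilde\nu(\tilde y').$$
Averaging over $k<n$ gives $\|\hat f\|_\square^4\leq\Delta_n(\phi)$. Hence $\hat f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We show that the open set $\{\inf_n\Delta_n<\eps\}$ is dense for every $\eps>0$. The theorem then follows from Lemmas \ref{lem:delta} and \ref{lem:invisible} (i), by letting $f$ run through an orthonormal basis of the functions of mean $0$. Indeed, the product of an invisible function with a bounded function of $y$ is invisible.

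By Rokhlin's lemma, every cocycle agrees outside a set of small measure with a coboundary $\psi(Sy)\psi(y)^{-1}$. We can further approximate $\psi$ in measure by a map with finitely many values. So it is enough to approximate $\phi(y)=\psi(Sy)\psi(y)^{-1}$, where $\psi$ takes the values $g_1,\dots,g_d$. Set $f_i:=f\circ g_i$, and fix $\delta\in(0,1)$ and an integer $M\geq2$ with $M>8d^2/\eps$.

Choose $P_1,\dots,P_M\in\aut(F,m)$ so that, for each $i$, the Gram matrix of $(f_i\circ P_a)_{a\leq M}$ has norm at most $2$. Widely spaced powers of a mixing transformation will do. Then, for every contraction $J$,
\begin{equation}\label{eq:bessel}
\sum_{i,i'\leq d}\ \sum_{a,a'\leq M}\big\langle J(f_i\circ P_a),f_{i'}\circ P_{a'}\big\rangle^2\leq2d^2M.
\end{equation}

Consider the stationary Markov chain $(a_k)$ on $\{1,\dots,M\}$ which, at each step, is resampled uniformly with probability $\delta$ and otherwise stays in place. Together with an independent copy $(a'_k)$, it forms an irreducible chain. So for a large $n$:
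\begin{itemize}
\item $a_1\neq a_0$ with probability less than $\delta$;
\item with probability greater than $1-\eps/2$, no pair occurs more than $2n/M^2$ times among the $(a_k,a'_k)$, $0\leq k<n$.
\end{itemize}
These are open conditions on the law of $(a_0,\dots,a_{n-1})$. By Halmos' conjugacy lemma \cite{Ha}, the conjugates of the aperiodic transformation $S$ are dense in $\aut(Y,\nu)$. Hence there is a map $a:Y\to\{1,\dots,M\}$ such that the process $a_k:=a\circ S^k$ satisfies both conditions.

Set $\psi'(y):=\psi(y)P_{a(y)}$ and $\phi'(y):=\psi'(Sy)\psi'(y)^{-1}$. By the first condition, $\phi'=\phi$ outside a set of measure less than $\delta$. Moreover
$$f\circ\phi'_k(y)=\big(f\circ\psi(S^ky)\circ P_{a(S^ky)}\big)\circ\psi'(y)^{-1}.$$
The last composition is an invertible isometry that does not depend on $k$, so it can be absorbed into $J$, and likewise for $y'$. The second condition and \eqref{eq:bessel} give
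$$\Delta_n(\phi')\leq\frac\eps2+\frac2{M^2}\cdot2d^2M<\eps.\qedhere$$
\end{proof}

\begin{cor}
An ergodic system has a non-standard extension if and only if it is not a finite cycle.
\end{cor}

\begin{proof}
An ergodic system which is not a finite cycle is aperiodic, so Theorem \ref{thm:generic} applies. For the converse, we extend the construction of \cite[Remark 2.10]{B}. Let $\bfX$ be an extension of the rotation $\bfY$ on $\bbZ/n\bbZ$, with fibers $X_j$. Give $Z:=\prod_jX_j$ the product of the conditional measures, and set $(Rz)_{j+1}:=Tz_j$. Then $(j,z)\mapsto z_j$ is a factor map from $\bfY\otimes\bfZ$ onto $\bfX$ over $\bfY$. So $\bfZ$ is a super-innovation.
\end{proof}

\section{Non-standard dynamical filtrations with steps of product type}\label{sect:filtrations}

We recall the definitions from \cite{LR} and \cite[Section 5]{B}. A \emph{dynamical filtration} is an increasing sequence $\F:=(\F_n)_{n\leq0}$ of factor $\s$-algebras. It is \emph{immersed} in $\sG$ if $\F_n\subset\sG_n$ and $\F_n\indep_{\F_{n-1}}\sG_{n-1}$ for all $n\leq0$. It is of \emph{product type} if $\F_n=\bigvee_{k\leq n}\sC_k$ for mutually independent factors $\sC_k$, and \emph{standard} if it has an isomorphic copy immersed in a dynamical filtration of product type.

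A \emph{real time joining} is a pair of copies $\F'$, $\F''$ of $\F$ on one dynamical system, both immersed in $\F'\vee\F''$. The filtration is \emph{I-cosy} if the following holds for every $\delta>0$ and every $\F_0$-measurable variable $\xi$ with values in a compact metric space: in some real time joining, $\F'_n\indep\F''_n$ for some $n$, and the copies of $\xi$ satisfy $\bbE[d(\xi',\xi'')]\leq\delta$.

\begin{thm}\label{thm:filtration}
There is a dynamical filtration $\F$ on an ergodic system which is I-cosy and not standard, and for which every extension $\F_n\to\F_{n-1}$ is of product type.
\end{thm}

For $s\in\bbT$, we write $e(s):=e^{2i\pi s}$, $\{s\}$ for the representative of $s$ in $[0,1)$, and $\|s\|$ for its distance to $0$. For a function $\Phi$ of modulus $1$ over a rotation by $\alpha$, we set $\Phi^{(q)}(s):=\prod_{j=0}^{q-1}\Phi(s+j\alpha)$. We call $\Phi$ a coboundary if $\Phi(s)=\eta(s+\alpha)/\eta(s)$ for a measurable $\eta$ of modulus $1$. In that case $\Phi^{(q)}\to1$ in $L^1$ whenever $q\alpha\to0$.

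\subsection{Construction}

Fix an irrational number $\gamma$. Let $\alpha_0$ and $(\beta_n)_{n\leq0}$ be the square roots of distinct primes, and set $\alpha_{n-1}:=\alpha_n-\beta_n$. Then $1$ and the $\alpha_n$ are rationally independent. On $X:=\prod_{n\leq0}\bbT^3$, with Haar measure and coordinates $(\theta_n,v_n,u_n)$, set $b_n:=\theta_n-\theta_{n-1}$ and define
$$T:(\theta_n,v_n,u_n)_{n\leq0}\longmapsto\big(\theta_n+\alpha_n,\ v_n+\theta_n,\ u_n+\gamma\{b_n\}\big)_{n\leq0}.$$
Our filtration is
$$\F_n:=\s(\theta_k,v_k,u_k\,;\,k\leq n).$$
As in Tsirelson's equation \cite{Y}, the increments $b_n$ do not determine $\theta_0$. The role of the $u_n$ is to make this loss of information persist in any filtration of product type in which $\F$ is immersed, and $v_0$ will detect the loss.

\begin{prop}\label{prop:cosy}
The transformation $T$ is ergodic, each extension $\F_n\to\F_{n-1}$ is of product type, and $\F$ is I-cosy.
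\end{prop}

\begin{proof}
\emph{Ergodicity.} Our system is a compact abelian extension of the ergodic rotation by $\alpha:=(\alpha_n)$. If it is not ergodic, then
$$\Phi(\theta):=e\Big(\sum_nk_n\theta_n+\gamma\sum_nl_n\{b_n\}\Big)$$
is a coboundary for some non-zero, finitely supported family of integers $(k_n,l_n)$. Set $l_1:=0$. As $\gamma$ is irrational, there is an index $j$ with $s:=k_j+\gamma(l_j-l_{j+1})\neq0$. Pick $\delta\in(0,1/4)$ with $e(s\delta)\neq1$. Adding $\delta/q$ to $\theta_j$ multiplies $\Phi^{(q)}$ by $e(s\delta)$, except on a set of measure at most $2\delta$ where a discontinuity is crossed. So $\Phi^{(q)}$ does not tend to $1$ along any sequence, a contradiction.

\emph{The steps.} The triple $(b_n,v_n-v_{n-1},u_n)$ generates a factor $\s$-algebra. It is independent of $\F_{n-1}$, and together with $\F_{n-1}$ it generates $\F_n$.

\emph{I-cosiness.} Given $\xi$ and $\delta$, choose $r<0$ and a function $\tilde\xi$ of the coordinates of index $n>r$ such that $\bbE[d(\xi,\tilde\xi)]\leq\delta/2$. Consider the Haar measure on the subgroup of $X\times X$ defined by
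$$(\theta'_n,v'_n)=(\theta''_n,v''_n)\ \text{ for }n\geq r,\qquad u'_n=u''_n\ \text{ for }n>r.$$
On this subgroup $b'_n=b''_n$ for $n>r$, so $T\times T$ preserves it. It acts there as a group extension of a rotation, so we have a self-joining. For every $n$, each of the triples $(\theta'_n,v'_n,u'_n)$ and $(\theta''_n,v''_n,u''_n)$ is independent of $\F'_{n-1}\vee\F''_{n-1}$. The joining is thus a real time joining. Finally $\F'_{r-1}\indep\F''_{r-1}$, and $\tilde\xi'=\tilde\xi''$ gives $\bbE[d(\xi',\xi'')]\leq\delta$.
\end{proof}

\subsection{A rigidity property of the increments}

Let $\beta$ be one of the $\beta_n$, and let $(q_k)$ be the denominators of its convergents. As $\beta$ is a quadratic irrational, there is $c\in(0,1)$ such that
\begin{equation}\label{eq:dioph}
\|j\beta\|\geq c/|j|\ \text{ for }j\neq0,\qquad\text{and}\qquad q_{k+1}\leq q_k/c.
\end{equation}
For $s\in\bbT$, set $d_k(s):=q_k\min_{|j|<q_k}\|s-j\beta\|$. We call $t=(t_1,t_2,t_3)\in\bbT^3$ \emph{separated} if $\limsup_k\min_id_k(t_i)>0$, and we define
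$$\Phi_t(s):=e\big(\gamma(\{s\}-\{s+t_1\}-\{s+t_2\}+\{s+t_3\})\big).$$
The next lemma uses the classical method of isolating the discontinuities of a step cocycle (see for example \cite{Mer}).

\begin{lem}\label{lem:step}
\begin{enumerate}[label=(\roman*)]
\item If $s\in\bbT\setminus\bbZ\beta$, then $\limsup_kd_k(s)>0$.
\item If $t$ is separated, then $\Phi_t$ is not a coboundary over the rotation by $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Assume that $d_k(s)\to0$, and let $j_k$ realize the minimum in $d_k(s)$. Then $\|(j_{k+1}-j_k)\beta\|=o(1/q_k)$ and $|j_{k+1}-j_k|\leq2q_k/c$. By \eqref{eq:dioph}, $(j_k)$ is eventually constant, so $s\in\bbZ\beta$.

(ii) Take $\eps\in(0,c/2)$ such that $\min_id_k(t_i)>\eps$ for infinitely many $k$, and let $q:=q_k$ for such a $k$. The function $\Phi_t^{(q)}$ is locally constant away from the points $-j\beta$ and $-j\beta-t_i$, $0\leq j<q$. The $q$ arcs of radius $\eps/q$ centered at the points $-j\beta$ are disjoint, and they contain none of the points $-j\beta-t_i$. On the two halves of each arc, $\Phi_t^{(q)}$ takes constant values whose ratio is $e(\gamma)$. Therefore
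$$\|\Phi_t^{(q)}-1\|_{L^1}\geq\eps\,|e(\gamma)-1|.$$
Since $q_k\beta\to0$ in $\bbT$, $\Phi_t$ is not a coboundary.
\end{proof}

\begin{prop}\label{prop:atomic}
Let $\bfU\otimes\bfZ$ be a direct product of two systems, with coordinates $(\omega,z)$ and transformation $Q$. Let $b$ and $u$ be $\bbT$-valued functions on it such that
$$b\circ Q=b+\beta,\qquad u\circ Q=u+\gamma\{b\}.$$
If $b$ is independent of $\omega$, then the conditional law $\kappa_z$ of $b$ given $z$ is almost surely purely atomic.
\end{prop}

\begin{proof}
The law of $b$ is invariant under the rotation by $\beta$, so it is uniform. The transformation of $\bfZ$ translates $\kappa_z$ by $\beta$, so the set
$$E:=\{(\omega,z)\,:\,b(\omega,z)\text{ is not an atom of }\kappa_z\}$$
is $Q$-invariant. We show that $f:=\mathbf 1_E\,e(u)$ has box norm $0$, so that $E$ is a null set.

On $\bfU\otimes\bfU\otimes\bfZ\otimes\bfZ$, write $b_{ij}:=b(\omega_i,z_j)$ and $f_{ij}:=f(\omega_i,z_j)$, and set
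$$H:=f_{11}\overline{f_{21}}\,\overline{f_{12}}f_{22},\qquad t:=(b_{21}-b_{11},\ b_{12}-b_{11},\ b_{22}-b_{11}).$$
Then $\|f\|_\square^4=\bbE[H]$. The variable $t$ is invariant, hence independent of the ergodic factor generated by $b_{11}$. The dynamics multiplies $H$ by $\Phi_t(b_{11})$. So, writing $\bbE[H\,|\,t,b_{11}]=\eta_t(b_{11})$, we get for almost every $t$
$$\eta_t(s+\beta)=\Phi_t(s)\,\eta_t(s)\quad\text{for almost every }s\in\bbT.$$
By ergodicity, $|\eta_t|$ is constant. By Lemma \ref{lem:step} (ii), this constant is $0$ if $t$ is separated. To conclude that $\bbE[H]=0$, it remains to see that $t$ is almost surely separated on $\{H\neq0\}$.

Given $(\omega_1,z_1)$, the law of $b_{21}$ on the event $\{(\omega_2,z_1)\in E\}$ is the continuous part of $\kappa_{z_1}$. It gives no mass to $b_{11}+\bbZ\beta$. Hence $t_1\notin\bbZ\beta$ almost surely on $\{H\neq0\}$.

Now condition on $(\omega_1,\omega_2,z_1)$, which determines $t_1$, and assume that $t_1\notin\bbZ\beta$. By Lemma \ref{lem:step} (i), $d_k(t_1)$ is bounded away from $0$ along an infinite set $I$ of indices. Since $b$ is independent of $\omega$, each of $t_2$ and $t_3$ is uniformly distributed as a function of $z_2$. So, for every $k$ and $\eps>0$, the event
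$$\min\big(d_k(t_2),d_k(t_3)\big)<\eps$$
has conditional probability at most $8\eps$. By Fatou's lemma, the conditional probability that it occurs for all large $k\in I$ is also at most $8\eps$. Letting $\eps\to0$, we find that $t$ is separated with conditional probability $1$.
\end{proof}

\subsection{Non-standardness}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
By Proposition \ref{prop:cosy}, we only have to show that $\F$ is not standard. Assume that it is immersed in a dynamical filtration $\sG_n=\s(z_k\,;\,k\leq n)$, where the $z_k$ are mutually independent factor maps.

The variable $b_n$ is $\F_n$-measurable and independent of $\F_{n-1}$. By immersion, it is independent of $\sG_{n-1}$. We can then apply Proposition \ref{prop:atomic} to $(b_n,u_n)$ on the direct product $\sG_n=\sG_{n-1}\vee\s(z_n)$. It shows that $b_n$ almost surely belongs to a countable set depending only on $z_n$.

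Fix $r<0$ and set $z:=(z_{r+1},\dots,z_0)$. We have
$$\theta_0=\theta_r+(b_{r+1}+\cdots+b_0).$$
Given $z$, the term in parentheses takes countably many values, while $\theta_r$ is uniform because it is $\sG_r$-measurable. So the conditional law of $\theta_0$ given $z$ has no atoms.

Take the relative square of $\sG_0$ over $\s(z)$, and mark the two copies with primes. By the above, $\theta'_0\neq\theta''_0$ almost surely. The difference $\theta'_0-\theta''_0$ is invariant, and the dynamics adds it to $v'_0-v''_0$. Therefore
$$\big\|\bbE[e(v_0)\,|\,z]\big\|_2^2=\bbE\big[e(v'_0-v''_0)\big]=\bbE\Big[e(v'_0-v''_0)\,\frac1n\sum_{k=0}^{n-1}e\big(k(\theta'_0-\theta''_0)\big)\Big]\underset{n\to\infty}{\longrightarrow}0.$$
So $\bbE[e(v_0)\,|\,z_{r+1},\dots,z_0]=0$ for every $r<0$. As $r\to-\infty$, this martingale converges to $\bbE[e(v_0)\,|\,\sG_0]=e(v_0)$, a contradiction.
\end{proof}

This answers \cite[Question 5.5]{B}. Our construction relies on eigenfunctions, which suggests the following.

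\begin{quest}
Does Theorem \ref{thm:filtration} hold on a weakly mixing system, or on a $K$-system?
\end{quest}

\end{document}
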